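\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}

\title[The least $k$-free number for almost all moduli]{The least $k$-free number in an arithmetic progression for almost all moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $k\geq 3$ and almost all moduli $q$, we prove an asymptotic formula for the least $k$-free number in the worst reduced class modulo $q$, and we show that the $k$-free numbers up to $X$ are equidistributed modulo $q$ precisely when $q=o(X\log\log X/\log X)$. For squarefree numbers we obtain the corresponding results for the classes $a\leq q^{\beta}$, $\beta<1/2$, and a large deviation law over all classes. The main tool is a bound for the small solutions of a linear congruence with randomly permuted coefficients.
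\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $k\geq 2$ and let $\mu$ be the M\"obius function. Then
$$
\mu_k(n):=\sum_{d^k\mid n}\mu(d)
$$
equals $1$ if $n$ is $k$-free and $0$ otherwise. If $(a,q)=1$ and $X/q$ is large enough, one expects that
\begin{equation}\label{expected}
F(X,q,a):=\sum_{\substack{n\leq X\\ n\equiv a \bmod q}}\mu_k(n)\sim\rho(q)\frac Xq,
\qquad \rho(q):=\prod_{p\nmid q}\Big(1-\frac1{p^k}\Big).
\end{equation}
The subject of this paper is how large $X/q$ really has to be.

For $k=2$, formula \eqref{expected} is known when $q\leq X^{2/3-\epsilon}$ by Prachar \cite{prachar} and Hooley \cite{hooley}. Nunes \cite{nunes} reached the exponent $25/36$ for squarefree $q$, and Mangerel \cite{mangerel} went slightly beyond $3/4$ when $q$ is also smooth. Averages over $q$ were studied by Orr \cite{orr}, Gibson \cite{gibson}, and Liu, Shparlinski and Zhang \cite{lsz}. To our knowledge, all published results that are uniform in $a$ stop at a fixed power of $X$ smaller than $1$.

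We determine the exact range of validity of \eqref{expected} for a typical modulus. Write $\log_j$ for the $j$-fold iterated logarithm, and put
$$
L(q):=\frac{\log q}{\log_2 q},\qquad \ell(q):=(k-1)\log_2q+\log_3q.
$$
We say that a statement holds for \emph{almost all} $q$ if, for large $Q$, it fails for $O(Qe^{-L(Q)})$ integers $q\in(Q,2Q]$. Such a statement also holds for a set of primes of relative density one. For $0<\beta\leq 1$ let
$$
\cA(q):=\{1\leq a\leq q^{\beta};\ (a,q)=1\},
$$
so that $\beta=1$ gives all the reduced classes. Implied constants may depend on $k$, $\beta$ and the small fixed numbers $\delta,\epsilon$. Our main result holds under the hypothesis
\begin{equation}\label{hyp}
k\geq 3\text{ and }0<\beta\leq 1,\qquad\text{or}\qquad k=2\text{ and }0<\beta<\tfrac12.
\end{equation}

\begin{thm}\label{main}
Assume \eqref{hyp}. For almost all $q$ we have, simultaneously for all $X\geq 2q$,
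\begin{align}
\max_{a\in\cA(q)}F(X,q,a)&=\rho(q)\frac Xq+O\Big(\frac{X/q}{\log(X/q)}\Big),\label{max}\\
\min_{a\in\cA(q)}F(X,q,a)&=\max\Big\{0,\ \rho(q)\frac Xq-\frac{\beta\log q}{\ell(q)}\Big\}+O\Big(\frac{X/q}{\log(X/q)}\Big).\label{min}
\end{align}
Moreover, there is a constant $C=C(k,\beta)$ such that, for these $q$, the minimum is zero whenever $\rho(q)X/q\leq \beta\log q/(\ell(q)+C)$.
\end{thm}

Thus, as $q\to\infty$ outside the exceptional set, \eqref{expected} holds uniformly for $a\in\cA(q)$ if and only if
$$
q=o\Big(\frac{X\log_2X}{\log X}\Big).
$$

A closely related problem is to estimate $n_k(q,a)$, the least positive $k$-free number congruent to $a$ modulo $q$. After work of Prachar \cite{prachar} and Erd\H{o}s \cite{erdos}, Heath-Brown \cite{hb} proved that $n_2(q,a)\ll q^{13/9+\epsilon}$, and Nunes \cite{nunes} lowered the exponent to $36/25$ for squarefree $q$. In the other direction, the Chinese remainder theorem produces classes with $n_k(q,a)\gg qL(q)$. For this see Erd\H{o}s \cite{erdos}, Warlimont \cite{warlimont} and McCurley \cite{mccurley}, who also argued heuristically that such lower bounds are close to the truth. Theorem \ref{main} closes the gap for almost all moduli.

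\begin{cor}\label{least}
Assume \eqref{hyp}. For almost all $q$,
$$
\max_{a\in\cA(q)}n_k(q,a)=\frac{\beta}{\rho(q)}\cdot\frac{q\log q}{(k-1)\log_2q+\log_3q+O(1)}.
$$
In particular, if $k\geq3$, then along a set of primes $q$ of relative density one,
$$
\max_{(a,q)=1}n_k(q,a)\sim\frac{\zeta(k)}{k-1}\cdot\frac{q\log q}{\log\log q}.
$$
\end{cor}

This is the $k$-free analogue of Wagstaff's conjecture \cite{wagstaff} on the least prime in the worst class. We can also count the classes in which the first $k$-free number appears late. The next result covers all reduced classes for every $k\geq 2$.

\begin{thm}\label{law}
Let $\theta_2=3/4$ and $\theta_k=1$ for $k\geq3$, and let $0<\delta<1/2$. For almost all $q$ and every integer $H\geq2$ with $\rho(q)H\ell(q)\leq(\theta_k-\delta)\log q$, we have
$$
\#\{a\in(\Z/q\Z)^{\ast};\ n_k(q,a)>Hq\}=q\exp\big(-\rho(q)H\ell(q)+O(L(q))\big).
$$
\end{thm}

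For example, if $0<c<3/4$, then for almost all $q$ there are $q^{1-c+o(1)}$ reduced classes with no squarefree number below $cqL(q)/\rho(q)$. We do not settle the case $k=2$, $\beta=1$ of Corollary \ref{least}. There we obtain three quarters of the expected lower bound, and no upper bound. Nor do we improve the known exponents for an individual modulus.

The function $\ell$ is the one suggested by the natural density of long runs of integers that are not $k$-free. That density was estimated by Grimmett \cite{grimmett}, and to higher order by Jiang \cite{jiang}. The difficulty is to show that it governs a sample of only $q$ classes.

For the upper bound on $n_k(q,a)$ we treat $(a,q)$ as a lattice point, as Greaves \cite{greaves} does for power-free values of binary forms. For the lower bound we make $R$ terms of the progression divisible by $p_1^k,\dots,p_R^k$. The Chinese remainder theorem requires $(p_1\cdots p_R)^k\leq q$, and this leads to the constant $1/k$ instead of $1/(k-1)$. Grimmett observed, for gaps between squarefree numbers, that one would recover the loss if the solutions given by the $R!$ orderings of the primes were evenly spread (see the discussion in \cite{jiang}). Our key input proves the required spreading on average over $q$.

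Let $p_1,\dots,p_R$ be distinct primes with product $P$, and let $J$ be a set of $R$ integers that are distinct modulo each $p_i$. For every bijection $\sigma:\{1,\dots,R\}\to J$, let $c_\sigma$ be an integer such that
\begin{equation}\label{csigma}
c_\sigma\equiv\sigma(i)\pmod{p_i^k}\qquad(1\leq i\leq R).
\end{equation}

\begin{lem}\label{key}
Let $\eta,\kappa\in(0,1]$ satisfy $(R!)^{3\kappa-k}\leq1/\eta$, and put $T=4^{-R}(R!)^{\kappa}$. Let $U>0$. On average over all pairs $(\sigma_1,\sigma_2)$, the number of nonzero $(h_1,h_2,h_3)\in\Z^3$ with
$$
h_1c_{\sigma_1}+h_2c_{\sigma_2}\equiv h_3\pmod{P^k},\qquad |h_1|,|h_2|\leq U,\quad|h_3|\leq\eta U
$$
is $O\big(R^4(U/T+(U/T)^3)\big)$.
\end{lem}

For $k\geq3$ one may take $\kappa=1$. When $1\leq U\leq T$, the bound is then sharp up to the factor $4^RR^4$, as the solutions with $\sigma_1=\sigma_2$ and $h_1=-h_2$ show. The proof adapts the systems of inequalities for sublattices introduced by Eskin, Margulis and Mozes \cite{emm}.

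\section{Initial steps}

From now on $Q$ is large and $Q<q\leq 2Q$. We put
$$
L=L(Q),\qquad\ell=\ell(Q),\qquad A=Q^{\beta},\qquad R_0=\frac{\log A}{\ell}.
$$
Then $\ell\geq\log L$ and $L\ll R_0\leq L$. We also have
\begin{gather}
\ell=(k-1)\log L+k\log\log L+O(1),\label{ell}\\
\ell(q)=\ell+O(1/\log Q),\qquad\frac{\beta\log q}{\ell(q)}=R_0+O(1).\label{qQ}
\end{gather}
For $1\leq a\leq q$ with $(a,q)=1$ and an integer $H\geq2$, let
$$
S(H,q,a):=F(Hq,q,a)=\#\{0\leq j<H;\ a+jq\text{ is $k$-free}\}.
$$
Thus $n_k(q,a)>Hq$ if and only if $S(H,q,a)=0$. The small primes are easily sifted out.

\begin{lem}\label{sieve}
Let $b\in\Z$ and $z\geq\log H$. The number of integers $0\leq j<H$ such that $p^k\nmid b+jq$ for all primes $p\leq z$ with $p\nmid q$ is
$$
\rho(q)H+O\Big(\frac H{\log H}+\pi(z)\Big).
$$
\end{lem}

\begin{proof}
Inclusion-exclusion over the primes up to $\log H$ leaves
$$
H\prod_{p\leq\log H,\ p\nmid q}(1-p^{-k})+O(2^{\log H})=\rho(q)H+O(H/\log H)
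$$
values of $j$. Each further prime removes at most $Hp^{-k}+1$ of them.
\end{proof}

Fix a small $\epsilon\in(0,1/2)$ and put $Z=Q^{1/k+\epsilon}$. We next discard the primes exceeding $Z$. Suppose that $0\leq j<H$ and $a+jq=mp^k$ with $p>\max(H,Z)$. Then $H^2<p^2\leq Hq$, so $H<q$ and $p<q$. Also $(m,q)=1$ and $m\leq 2HQ^{-2\epsilon}$. For each $m$, the congruence $mx^k\equiv a\pmod q$ has at most $2k^{\omega(q)}\ll Q^{\epsilon}$ solutions. Hence the number of such $j$ is $O(HQ^{-\epsilon})=O(H/\log H)$.

For an integer $K\geq2$, define
$$
B(K,q,a):=\#\{0\leq j<2K;\ p^k\mid a+jq\text{ for some prime }K<p\leq Z\}.
$$
No prime factor of $q$ divides $a+jq$. So Lemma \ref{sieve} with $z=H$ shows that, for $K\leq H<2K$,
\begin{equation}\label{sandwich}
-B(K,q,a)-O\Big(\frac H{\log H}\Big)\leq S(H,q,a)-\rho(q)H\leq O\Big(\frac H{\log H}\Big).
\end{equation}

\section{Division according to the product of the primes}

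We now show that $B(K,q,a)$ is rarely large. Put
$$
\gamma=\frac{1+\beta}k+\frac{k-1}{k^2}.
$$
Then $\gamma\leq8/9$ if $k\geq3$, and $\gamma=3/4+\beta/2$ if $k=2$. In particular $\gamma<1$ under \eqref{hyp}.

\begin{lem}\label{rare}
Let $K\geq L^{1/2}$ and $R\geq K/\log K$ be integers. The number of pairs $(a,q)$ with $Q<q\leq2Q$, $a\in\cA(q)$ and $B(K,q,a)\geq R$ is
$$
\ll AQ\exp\big(-R\ell+O(K+L)\big)+Q^{\gamma+3\epsilon}.
$$
The first term may be omitted if $R>3L$.
\end{lem}

\begin{proof}
Let $p_1,\dots,p_s$ be distinct primes with product $P$, and let $j_1,\dots,j_s$ be integers. Suppose that two different pairs $(a,q)$ and $(a',q')$ both satisfy the conditions $p_i^k\mid a+j_iq$. Since each pair is coprime, $aq'-a'q$ is a nonzero multiple of $P^k$. So the fractions $a/q$, which lie in $(0,2A/Q)$, are at least $P^k/(4Q^2)$ apart, and the number of such pairs is at most
\begin{equation}\label{spacing}
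1+8AQP^{-k}.
\end{equation}
Since $Q$ is large, our assumptions give
\begin{equation}\label{xi}
\xi:=\frac{2eK}R\sum_{p>K}p^{-1-\epsilon}\leq\frac{2e\log K}{\epsilon K^{\epsilon}}\leq\frac12.
\end{equation}
We put $Y=(AQ/Z)^{1/k}$. Then
$$
1\leq Y\leq Q,\qquad AQY^{1-k}=YZ,\qquad (YZ)^{1+\epsilon}\leq Q^{\gamma+3\epsilon}.
$$

For each pair with $B(K,q,a)\geq R$, choose $R$ of the indices $j$ counted by $B$, and for each of them a prime $p\in(K,Z]$ with $p^k\mid a+jq$. These primes are distinct, because $p\nmid q$ and $p^k>2K$. We distinguish two cases.

\smallskip
\emph{The product of the $R$ primes exceeds $Y$.} Every ordering of the chosen couples $(j,p)$ has a shortest initial segment whose primes have product $P>Y$, and then $P\leq YZ$. The proportion of orderings that begin with a given segment of length $s$ is
$$
(R-s)!/R!\leq (R!)^{-s/R}\leq(e/R)^s.
$$
Hence, if each such segment is given the weight $(e/R)^s$, the segments belonging to $(a,q)$ have total weight at least $1$. There are at most $(2K)^s$ choices for the indices in a segment. By \eqref{spacing}, the number of pairs in this case is at most
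\begin{align*}
&\sum_{s\geq1}\Big(\frac{2eK}R\Big)^s\sum_{\substack{p_1,\dots,p_s>K\\ Y<P=p_1\cdots p_s\leq YZ}}\Big(1+\frac{8AQ}{P^k}\Big)\\
&\qquad\leq\big((YZ)^{1+\epsilon}+8AQY^{1+\epsilon-k}\big)\sum_{s\geq1}\xi^s\ll Q^{\gamma+3\epsilon}.
\end{align*}

\emph{The product of the $R$ primes is at most $Y$.} This forces $K^R\leq Q$, and so $R\leq3L$. By \eqref{spacing}, the number of pairs is at most
$$
(2K)^R\sum_{P\leq Y}\big(1+8AQP^{-k}\big),
$$
where $P$ runs over the products of $R$ distinct primes exceeding $K$. Since $R!\geq(R/e)^R$, the terms $1$ contribute at most $Y^{1+\epsilon}\xi^R\leq Q^{\gamma+3\epsilon}$. For the other terms we use Rankin's trick, as in \cite{jiang}. With $x=L\log L$, Chebyshev's estimates give
$$
\sum_p\log\big(1+(x/p)^k\big)\ll\sum_{p\leq x}\big(1+\log(x/p)\big)+\sum_{p>x}(x/p)^k\ll\frac x{\log x}\ll L,
$$
and therefore
$$
\sum_PP^{-k}\leq x^{-kR}\prod_p\big(1+(x/p)^k\big)\leq(L\log L)^{-kR}e^{O(L)}.
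$$
Finally $(2K)^R\leq L^Re^{2KR/L}\leq L^Re^{6K}$. The lemma follows from \eqref{ell}.
\end{proof}

\section{Proof of Lemma \ref{key}}

Choose $\sigma_1$ and $\sigma_2$ independently and uniformly at random. For $0\leq i\leq R$, let $\Lambda_i$ be the lattice of all $(h_1,h_2,h_3)\in\Z^3$ such that
$$
h_1\sigma_1(s)+h_2\sigma_2(s)\equiv h_3\pmod{p_s^k}\qquad(1\leq s\leq i).
$$
We use the Euclidean norm $(h_1^2+h_2^2+\eta^{-2}h_3^2)^{1/2}$, and write $|\Gamma|$ for the covolume of a sublattice $\Gamma$ in its real span. Let $d_r(i)$ be the least covolume of a sublattice of $\Lambda_i$ of rank $r$, with $d_0(i)=1$. Then
$$
d_1(0),\,d_2(0)\geq1,\qquad d_3(i)=\eta^{-1}(p_1\cdots p_i)^k.
$$

Fix $1\leq i\leq R$ and $r\in\{1,2\}$, and condition on the values $\sigma_1(s),\sigma_2(s)$ for $s<i$. These determine $\Lambda_{i-1}$. Put $p=p_i$ and $m=m_i=R-i+1$, so that $m\leq p$. The numbers $j_1=\sigma_1(i)$ and $j_2=\sigma_2(i)$ are now independent, and each is uniform on a set of $m$ integers that are distinct modulo $p$. Let
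$$
\phi(h_1,h_2,h_3)=j_1h_1+j_2h_2-h_3.
$$

Let $\Gamma_0\subset\Lambda_{i-1}$ have rank $r$ and covolume $d_r(i-1)$. By minimality it is primitive, that is, it contains every point of $\Lambda_{i-1}$ in its span. The index of $\Lambda_{i-1}$ in $\Z^3$ is prime to $p$, so the image of $\Gamma_0$ in $\mathbb F_p^3$ has dimension $r$.

We claim that $\phi$ vanishes on this image with probability at most $m^{-r}$. If $r=1$, the vanishing either is impossible or determines one of $j_1,j_2$ in terms of the other. If $r=2$, the annihilator of the image is a line, which contains at most one vector of the form $(j_1,j_2,-1)$. This proves the claim. When $\phi$ does not vanish on the image, $\Gamma_0\cap\Lambda_i$ has index $p^k$ in $\Gamma_0$.

Now consider any primitive sublattice $\Gamma\neq\Gamma_0$ of $\Lambda_{i-1}$ of rank $r$. We have
\begin{equation}\label{other}
|\Gamma|^2\geq|\Gamma|\,|\Gamma_0|\geq d_{r-1}(i-1)\,d_{r+1}(i-1).
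\end{equation}
For $r=1$, the second inequality follows from $\|v\|\|w\|\geq\|v\wedge w\|$. For $r=2$, extend a generator $u$ of $\Gamma\cap\Gamma_0$ to bases $u,v$ of $\Gamma$ and $u,w$ of $\Gamma_0$, and use
$$
\|u\wedge v\|\,\|u\wedge w\|\geq\|u\|\,\|u\wedge v\wedge w\|.
$$

Every sublattice of $\Lambda_i$ of rank $r$ lies either in $\Gamma_0\cap\Lambda_i$ or in some $\Gamma$ as in \eqref{other}. Since $p^{-k}\leq m^{-r}$, the conditional expectation of $1/d_r(i)$ is at most
\begin{equation}\label{step}
\frac{2}{m^{r}d_r(i-1)}+\big(d_{r-1}(i-1)\,d_{r+1}(i-1)\big)^{-1/2}.
\end{equation}

We rescale by putting
$$
T_i=4^{-i}(m_1\cdots m_i)^{\kappa},\qquad x_r(i)=\E\big[T_i^r/d_r(i)\big]\qquad(0\leq r\leq3).
$$
Then $T_R=T$ and $x_0(i)=1$. Also $x_3(i)\leq1$, because
$$
T_i^3\leq(m_1\cdots m_i)^k\max\big(1,(R!)^{3\kappa-k}\big)\leq d_3(i).
$$
As $T_i/T_{i-1}\leq m_i/4\leq R/4$, the bound \eqref{step} and the Cauchy--Schwarz inequality give
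$$
x_r(i)\leq\frac12x_r(i-1)+\Big(\frac R4\Big)^r\big(x_{r-1}(i-1)\,x_{r+1}(i-1)\big)^{1/2}\qquad(r=1,2).
$$
One of the two factors under the square root is at most $1$. Starting from $x_1(0),x_2(0)\leq1$, we find by induction that $x_1(i),x_2(i)\leq R^4$ for every $i$.

The solutions to be counted are nonzero points of $\Lambda_R$ of norm at most $2U$. Let $\lambda_1\leq\lambda_2\leq\lambda_3$ be the successive minima of $\Lambda_R$. There are no such points if $2U<\lambda_1$, and in any case there are $O(\prod_r(1+U/\lambda_r))$ of them. Since $\lambda_1\cdots\lambda_r\geq d_r(R)$, their expected number is
$$
\ll\sum_{r=1}^3\E\Big[\frac{U^r}{d_r(R)}\Big]=\sum_{r=1}^3x_r(R)\Big(\frac UT\Big)^r\ll R^4\Big(\frac UT+\Big(\frac UT\Big)^3\Big).
$$
This proves Lemma \ref{key}.

\section{Using Lemma \ref{key}}

Let $W=W(q)$ be the product of the primes $p\leq L^{1/2}$ that do not divide $q$. Let $\cJ$ be the set of integers $j\geq0$ that are not divisible by $p^k$ for any $p\mid W$, and put $\cJ(H)=\#(\cJ\cap[0,H))$. Lemma \ref{sieve} with $b=0$ gives
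\begin{equation}\label{JH}
\cJ(H)=\rho(q)H+O\big(H/\log H+L^{1/2}\big)\qquad(2\leq H\leq L^2).
\end{equation}

\begin{lem}\label{many}
Suppose that one of the following holds:
\begin{enumerate}
\item[(i)] \eqref{hyp} is satisfied and $R_1=R_0-C_0L/\log L$, where $C_0$ is a sufficiently large constant;
\item[(ii)] $k=2$, $\beta=1$ and $R_1=(3/4-\delta/2)R_0$.
\end{enumerate}
Then for almost all $q$ and every integer $1\leq R\leq R_1$, there are at least $A\exp(-R\ell-O(L))$ elements $a\in\cA(q)$, and in particular at least one, such that
\begin{equation}\label{deficit}
S(H,q,a)\leq\max\{0,\cJ(H)-R\}\qquad\text{for all }H\geq2.
\end{equation}
\end{lem}

\begin{proof}
Consider the $\lceil3L\rceil$ smallest primes exceeding $2L$. They are all $O(L\log L)$, and at most $\log(2Q)/\log(2L)\leq2L$ of them divide $q$. Since $R\leq L$, we may choose $R$ of them, $p_1,\dots,p_R$, whose product $P$ is coprime to $q$. As $q$ and $R$ vary, at most $e^{3L}$ triples $(R,W,P)$ arise. So it is enough to fix one triple and to prove the conclusion for all but $O(Qe^{-4L})$ of the $q$ associated with it. All these $q$ are coprime to
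$$
D:=(WP)^k.
$$

Let $J$ consist of the $R$ smallest elements of $\cJ$. Every positive squarefree number belongs to $\cJ$, and $\sum_pp^{-2}<1/2$. Hence $J\subset[0,2R]$, and the elements of $J$ are distinct modulo each $p_i$. We choose the integers $c_\sigma$ in \eqref{csigma} to be multiples of $W^k$. If
\begin{equation}\label{class}
a\equiv-c_\sigma q\pmod D,
\end{equation}
then $W^k\mid a$ and $p_i^k\mid a+\sigma(i)q$ for every $i$. Thus $a+jq$ can only be $k$-free when $j\in\cJ\setminus J$, which gives \eqref{deficit}. It remains to count the $a\in\cA(q)$ that satisfy \eqref{class} for some $\sigma$.

\smallskip
\emph{The parameters.} We have $R!=L^Re^{O(L)}$ and $D\leq(L\log L)^{kR}e^{O(L)}$. By \eqref{ell},
\begin{equation}\label{M}
M:=R!/D\geq\exp(-R\ell-O(L)).
\end{equation}
Put $\eta=(2Q)^{\beta-1}$ and $V_0=Qe^{-10L}$. Then $A/2\leq\eta Q\leq\eta q\leq q^\beta$. We claim that $\kappa$ can be chosen in Lemma \ref{key} so that
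\begin{equation}\label{room}
D/T\leq\eta V_0.
\end{equation}

In case (i) we take $\kappa=1$. This is clearly allowed if $k\geq3$. It is also allowed if $k=2$ and $\beta<1/2$, since then $R!\leq e^{R\ell}\leq Q^\beta\leq1/\eta$. By \eqref{M},
$$
D/T=4^R/M\leq A\exp(-C_0L+O(L)),
$$
which gives \eqref{room} for large $C_0$. In case (ii) we have $\eta=1$, and we take $\kappa=2/3$. Then \eqref{room} follows from
$$
D/T\leq\big(L^{4/3}(\log L)^2\big)^Re^{O(L)}\leq Q^{1-2\delta/3+o(1)}.
$$

\emph{The variance.} Fix a smooth function $w\geq0$ of integral $1$, with compact support in $(0,1)$. For every integer $n\geq1$ define
$$
N(n)=\sum_\sigma\ \sum_{a\equiv-c_\sigma n\bmod D}w\Big(\frac a{\eta n}\Big),\qquad\Delta(n)=N(n)-\eta Mn.
$$
We shall prove that
\begin{equation}\label{variance}
\sum_{V\leq n\leq2V}\Delta(n)^2\ll L^4(\eta MV)^2V_0\qquad(V\geq V_0).
\end{equation}
Write $e(x)=e^{2\pi ix}$ and $\widehat w(y)=\int w(x)e(-xy)\,dx$. Poisson summation in $a$ gives
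$$
\Delta(n)=\frac{\eta n}D\sum_\sigma\sum_{h\neq0}\widehat w\Big(\frac{\eta nh}D\Big)e\Big(-\frac{hc_\sigma n}D\Big).
$$
Fix a smooth function $g\geq0$ with compact support in $(1/2,3)$ and equal to $1$ on $[1,2]$. Put
$$
U=\frac D{\eta V},\qquad G_{h_1,h_2}(x)=x^2g(x)\,\widehat w(xh_1/U)\,\widehat w(xh_2/U).
$$
Expanding the square and applying Poisson summation in $n$, we obtain
$$
\sum_ng\Big(\frac nV\Big)\Delta(n)^2=\frac{\eta^2V^3}{D^2}\sum_{\sigma_1,\sigma_2}\ \sum_{\substack{h_1,h_2\neq0,\ h_3\in\Z\\ h_3\equiv h_1c_{\sigma_1}+h_2c_{\sigma_2}\bmod D}}\widehat G_{h_1,h_2}\Big(\frac{h_3}{\eta U}\Big).
$$
Since $\widehat w$ is a Schwartz function, $G_{h_1,h_2}$ and its first four derivatives are $O((1+|h_1|/U)^{-4}(1+|h_2|/U)^{-4})$. Therefore
$$
\widehat G_{h_1,h_2}\Big(\frac{h_3}{\eta U}\Big)\ll\Big(1+\frac{\max(|h_1|,|h_2|,|h_3|/\eta)}U\Big)^{-4}.
$$
By \eqref{room} we have $U/T\leq V_0/V\leq1$. We retain the congruence only modulo $P^k$ and apply Lemma \ref{key} with $2^\nu U$ in place of $U$, for each $\nu\geq0$. This gives
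$$
\sum_ng\Big(\frac nV\Big)\Delta(n)^2\ll\eta^2M^2V^3R^4\sum_{\nu\geq0}2^{-4\nu}\,2^{3\nu}\,\frac{V_0}V,
$$
and \eqref{variance} follows.

\smallskip
\emph{The coprimality condition.} Let $N^{\ast}(q)$ be the part of $N(q)$ with $(a,q)=1$. If $(q,D)=1$, then dividing $a$ and $q$ by a common factor changes neither \eqref{class} nor the weight. By M\"obius inversion,
$$
N^{\ast}(q)=\sum_{n\mid q}\mu(q/n)N(n)=\eta M\varphi(q)+\sum_{n\mid q}\mu(q/n)\Delta(n).
$$
Consequently
\begin{equation}\label{L1}
\sum_{\substack{Q<q\leq2Q\\(q,D)=1}}\big|N^{\ast}(q)-\eta M\varphi(q)\big|\leq2Q\sum_{n\leq2Q}\frac{|\Delta(n)|}n.
\end{equation}
By \eqref{variance} and the Cauchy--Schwarz inequality on dyadic intervals, the terms $n\geq V_0$ contribute $O(L^2\eta M(QV_0)^{1/2})$ to the last sum.

For $n<V_0$ we use $|\Delta(n)|\leq N(n)+\eta Mn$. The map $a\mapsto sa$ shows that $N(n)\leq N(sn)$ for every integer $s\geq1$, and $n$ has at least $V_0/(2n)$ multiples in $[V_0,2V_0]$. Writing $\tau$ for the divisor function, we deduce that
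$$
\sum_{n<V_0}\frac{N(n)}n\leq\frac2{V_0}\sum_{V_0\leq n\leq2V_0}\tau(n)N(n)\ll L^2\eta MV_0(\log Q)^{3/2}.
$$
Here we used Cauchy--Schwarz, the bound $\sum_{n\leq x}\tau(n)^2\ll x(\log x)^3$, and \eqref{variance} with $V=V_0$.

Altogether, \eqref{L1} is $O(\eta MQ^2L^2e^{-5L})$. Since $\varphi(q)\gg Q/\log Q$, all but $O(Qe^{-4L})$ of the moduli in question satisfy
$$
N^{\ast}(q)\geq\tfrac12\eta M\varphi(q)\geq A\exp(-R\ell-O(L)).
$$
The classes $-c_\sigma q$ are distinct modulo $D$. So each $a$ is counted at most once in $N^{\ast}(q)$, with bounded weight, and it satisfies $0<a<\eta q\leq q^\beta$. The lemma is proved.
\end{proof}

\section{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\epsilon$ so that $\gamma+3\epsilon<1$. For every power of two $K\geq R_0/2$, put
$$
R_K=\lceil R_0+C_1K/\log K\rceil,
$$
where $C_1$ is a large constant. If $K\leq L^2$, then $R_K\ell\geq\log A+C_1K/2$, and we know that $K\gg L$. If $K>L^2$, then $R_K>3L$. In both cases Lemma \ref{rare} shows that only $O(Qe^{-2L})$ pairs $(a,q)$ have $B(K,q,a)\geq R_K$.

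Since $B(K,q,a)=0$ for $K\geq Z$, only $O(\log Q)$ values of $K$ matter. Thus, for almost all $q$, we have $B(K,q,a)<R_K$ for all these $K$ and all $a\in\cA(q)$. By \eqref{sandwich},
\begin{equation}\label{lower}
\min_{a\in\cA(q)}S(H,q,a)\geq\max\{0,\rho(q)H-R_0\}-O(H/\log H)
\end{equation}
for $H\geq R_0$. For $2\leq H<R_0$ this inequality is trivial.

In the other direction, we apply Lemma \ref{many}(i) with $R=\lfloor R_1\rfloor$. Together with \eqref{JH}, it gives, for almost all $q$ and $2\leq H\leq L^2$,
\begin{equation}\label{upper}
\min_{a\in\cA(q)}S(H,q,a)\leq\max\Big\{0,\ \rho(q)H-R_0+O\Big(\frac H{\log H}+\frac L{\log L}\Big)\Big\}.
\end{equation}
The right-hand side vanishes if $\rho(q)H\leq R_0-C_2L/\log L$, for a large constant $C_2$. Otherwise $H\gg L$, and the error term is $O(H/\log H)$. For $H>L^2$ we have $R_0\ll H/\log H$, so the upper bound in \eqref{sandwich} already matches \eqref{lower}.

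Now $F(X,q,a)$ lies between $S(H,q,a)$ and $S(H+1,q,a)$, where $H=\lfloor X/q\rfloor$. In view of \eqref{qQ}, we obtain \eqref{min} and the last assertion of the theorem.

The upper bound in \eqref{max} is contained in \eqref{sandwich}, and for $H>L^2$ the lower bound follows from \eqref{lower}. For $H\leq L^2$ we average over $a$. For $(d,q)=1$, M\"obius inversion shows that each class modulo $d$ contains $q^{\beta}\varphi(q)/(qd)+O(\tau(q))$ elements of $\cA(q)$. Put $y=A^{1/2}$. The primes $p\in(K,y]$ therefore contribute
$$
\ll K\sum_{p>K}p^{-k}+\frac{Ky\tau(q)}{\#\cA(q)}\ll1
$$
to the mean of $B(K,q,a)$ over $a\in\cA(q)$, uniformly for $2\leq K\leq L^2$.

For the larger primes we count the quadruples $(a,q,j,p)$ with $0\leq j<2L^2$, $y<p\leq Z$ and $p^k\mid a+jq$. By \eqref{spacing} there are $O(L^2(Z+AQ/y))=O(L^2A^{1/2}Q)$ of them. So for almost all $q$ there are at most $A^{3/4}\leq\#\cA(q)$ with that value of $q$. For these $q$ the mean of $B(K,q,a)$ is $O(1)$, and \eqref{sandwich} completes the proof of \eqref{max}.
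\end{proof}

\begin{proof}[Proof of Corollary \ref{least}]
Let $C_3$ be a large constant. By Theorem \ref{main}, the minimum of $F(X,q,a)$ over $\cA(q)$ is zero when $\rho(q)X/q=R_0-C_3L/\log L$, and is positive when $\rho(q)X/q=R_0+C_3L/\log L$. Hence
$$
\max_{a\in\cA(q)}n_k(q,a)=\frac{qR_0}{\rho(q)}\Big(1+O\Big(\frac1\ell\Big)\Big),
$$
and the corollary follows from \eqref{qQ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{law}]
We take $\beta=1$ and $\epsilon=\delta/30$. The assumption on $H$ implies that $H\leq2L$.

For the lower bound, let $R=\max\{1,\cJ(H)\}$. By \eqref{JH} we have $R=\rho(q)H+O(L/\log L)$. So $R\leq R_1$ in Lemma \ref{many}, where we use case (i) if $k\geq3$ and case (ii) if $k=2$. For almost all $q$, we obtain at least $Q\exp(-\rho(q)H\ell-O(L))$ reduced classes with $S(H,q,a)=0$.

The upper bound is trivial if $H<2L^{1/2}$. Otherwise let $K$ be the power of two with $K\leq H<2K$. By \eqref{sandwich}, the equality $S(H,q,a)=0$ forces $B(K,q,a)\geq R$, for an integer
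$$
R=\rho(q)H+O(H/\log H)\geq K/\log K
$$
that does not depend on $a$. Only $O(L^2)$ pairs $(K,R)$ arise as $q$ and $H$ vary. We apply Lemma \ref{rare} and Markov's inequality to each of them. It follows that, for almost all $q$ and all $H$ under consideration, the number of reduced classes with $S(H,q,a)=0$ is at most
$$
e^{O(L)}\big(Qe^{-\rho(q)H\ell}+Q^{\gamma-1+3\epsilon}\big).
$$
If $k\geq3$, the second term is at most $1$, while the first is $\gg Q^{\delta}$. If $k=2$, the second term is $Q^{1/4+3\epsilon}$, while the first is $\gg Q^{1/4+\delta}$. So the first term dominates, and Theorem \ref{law} follows from \eqref{qQ}.
\end{proof}

\end{document}
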